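\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\kk}{\Bbbk}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\initial}{in}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Top}{top}

\begin{document}

\title{Simpliciality and universality of tropical Grassmannians}
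\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tropical Grassmannian; Gr\"obner fan; linkage; invariant theory}

\begin{abstract}
We determine which tropical Grassmannians are simplicial in their Gr\"obner fan structure: in every characteristic, $\G_{k,n}$ is simplicial if and only if $\min(k,n-k)\le2$ or $n\le7$. In characteristic zero we show moreover that every pointed rational polyhedral cone is a cone of $\G_{k,n}$ for all but finitely many pairs $(k,n)$ with $3\le k\le n-3$.
\end{abstract}

\maketitle

\section{Introduction}

The tropical variety of a homogeneous ideal with constant coefficients is a union of Gr\"obner cones, and the standard algorithms compute it by walking from one such cone to the next \cite{BJSST,HR}. For the Pl\"ucker ideal, the resulting fan is the tropical Grassmannian $\G_{k,n}$. This article answers two questions about the shape of its cones.

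The first question is when all of them are simplicial. Speyer and Sturmfels \cite{SS} proved this for $\G_{2,n}$ and $\G_{3,6}$, and Herrmann, Jensen, Joswig and Sturmfels \cite{HJJS} for $\G_{3,7}$ outside characteristic two. Hofmann and Ren \cite{HR} then found a non-simplicial cone in each of $\G_{3,8}$ and $\G_{4,8}$, by Gr\"obner basis computations in characteristic zero. Later, Bendle, B\"ohm, Ren and Schr\"oter \cite{BBRS} computed all of $\G_{3,8}$. We settle every remaining case. Theorem~\ref{thm:classification} states that, in every characteristic,
\[ \G_{k,n}\text{ is simplicial}\quad\Longleftrightarrow\quad \min(k,n-k)\le2\ \text{ or }\ n\le7. \]
The implication from left to right is proved without a computer.

The second question is how far from simplicial the cones can be. In characteristic zero, Theorem~\ref{thm:universality} shows that \emph{every pointed rational polyhedral cone is linearly isomorphic to a cone of $\G_{k,n}$ whenever $3\le k\le n-3$ and $n\ge n_0$}. The bound $n_0$ is independent of $k$ and linear in the bit size of the cone. In particular, these fans have cones with exponentially many rays in $n$.

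The Gr\"obner structure is finer than the one given by matroid subdivisions, and it depends on the Pl\"ucker ideal in all degrees. For example, it triangulates the non-simplicial cones of the coarser structure on $\G_{3,6}$ \cite[Section 5]{SS}. There is also no evident way to lift a Gr\"obner cone from one Grassmannian to a larger one. Our main task is therefore to show that a given cone is not subdivided. We use
\begin{enumerate}
\item bases of the Pl\"ucker algebra adapted to many weight vectors at once,
\item linkage of Schubert varieties in a complete intersection,
\item the first fundamental theorem for vectors and covectors.
\end{enumerate}
Explicit cones for all $n$ were previously constructed in tropical flag varieties by Fang, Feigin, Fourier and Makhlin \cite{FFFM}, using PBW degenerations. Our configuration in rank three was suggested by the weight vector $w_{3,8}$ of \cite{HR}. The encoding of a cone by additions among ordered variables follows the idea of Shor's proof \cite{Shor} of Mn\"ev's universality theorem.

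\begin{convention}
Let $\kk$ be an algebraically closed field, $1\le k<n$ and $V=\kk^k$. Let $S$ be the polynomial ring in the entries of a $k\times n$ matrix with columns $v_1,\dots,v_n$, and let $[B]\in S$ be the minor on a $k$-set $B\subseteq[n]$. Unions of index sets are written by juxtaposition. The Pl\"ucker algebra $R=\kk[p]/I=S^{\SL(V)}$ is the image of $p_B\mapsto[B]$, and $R_m$ is spanned by the products of $m$ minors.

Initial forms consist of the terms of least weight. The Gr\"obner cone $C_w$ is the closure of $\{w'\mid\initial_{w'}(I)=\initial_w(I)\}$, and $D_w$ denotes its linear span. The fan $\G_{k,n}$ consists of those $C_w$ for which $\initial_w(I)$ contains no monomial. Its support is the set of valuations of Pl\"ucker vectors with nonzero coordinates over the Hahn series field $K=\kk(\!(t^\RR)\!)$, see \cite[Section 3.2]{MS}. All cones are taken modulo the lineality space $\Lin=\{(\sum_{i\in B}z_i)_B\mid z\in\RR^n\}$. Duality identifies $\G_{k,n}$ with $\G_{n-k,n}$.
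\end{convention}

\section{Certifying Gr\"obner cones}

In this section we collect three lemmas which identify a Gr\"obner cone without a Gr\"obner basis. The first bounds the cone from inside, the second produces equations for its span, and the third combines the two.

\begin{definition}
For a weight vector $w$ and $a\in\RR$, let $F^w_a\subseteq R$ be spanned by the images of the monomials of $w$-weight at least $a$. For $0\ne f\in R$, put $\nu_w(f):=\max\{a\mid f\in F^w_a\}$.
\end{definition}

\begin{lemma}\label{lem:inside}
Let $\sigma$ be a polyhedral cone of weight vectors. Suppose that $R$ has a homogeneous basis, with a linear function $\lambda_b$ on $\sigma$ for each basis element $b$, such that $F^w_a=\Span\{b\mid\lambda_b(w)\ge a\}$ for all $w\in\sigma$ and all $a$. Then $\sigma$ is contained in a Gr\"obner cone.
\end{lemma}
\begin{proof}
By the greedy algorithm, the largest total $w$-weight of a monomial basis of $R_m$ is $\sum_{b\in R_m}\lambda_b(w)$, which is linear on $\sigma$. Refine a relative interior point of $\sigma$ to a term order. Its standard monomials attain the maximum at that point, hence by linearity on all of $\sigma$. So no nonstandard monomial can have larger $w$-weight than a monomial in its normal form, as exchanging the two would give a heavier basis. Thus $\sigma$ lies in the Gr\"obner cone of the term order.
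\end{proof}

\begin{lemma}\label{lem:equations}
Let $w\in\G_{k,n}$ and $w'\in D_w$.
\begin{enumerate}
\item Two terms of a three-term Pl\"ucker relation with equal $w$-weight have equal $w'$-weight.
\item If $w\ge0$ then, after adding an element of $\Lin$, the vector $w'$ vanishes wherever $w$ does.
\item Let $g_1,g_2\in\kk[p]$ both represent $f\in R$ and have no term of $w$-weight below $\nu_w(f)$. If $\initial_w(g_1)$ and $\initial_w(g_2)$ are $w'$-homogeneous, then their $w'$-weights agree.
\end{enumerate}
\end{lemma}
\begin{proof}
The ideal $\initial_w(I)$ is $w'$-homogeneous and contains no monomial. Hence the initial form of a trinomial in $I$ has at least two terms and is $w'$-homogeneous, which gives (1). So for small $\varepsilon$, the vectors $w$ and $w+\varepsilon w'$ select the same initial forms of all three-term relations. By \cite[Section 4]{OPS} they induce the same subdivision of the hypersimplex. The zero set of $w$ is a cell of it, which gives (2). In (3), $\initial_w(I)$ contains $\initial_w(g_1)-\initial_w(g_2)$ but not $\initial_w(g_1)$.
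\end{proof}

\begin{lemma}\label{lem:criterion}
Let $\sigma\subseteq\G_{k,n}$ be a polyhedral cone of nonnegative vectors, all vanishing on a collection of $k$-sets whose indicator vectors span $\RR^n$. Suppose that
\begin{enumerate}
\item $\sigma$ is contained in a Gr\"obner cone,
\item $D_w\subseteq\Span\sigma+\Lin$ for some $w$ in the relative interior of $\sigma$,
\item each facet of $\sigma$ has a relative interior point $w$ with $\sigma\not\subseteq D_w$.
\end{enumerate}
Then $\sigma$ maps isomorphically onto a cone of $\G_{k,n}$. Condition (3) holds automatically for a facet on which an additional coordinate vanishes.
\end{lemma}
\begin{proof}
No nonzero element of $\Lin$ vanishes on the given $k$-sets. This shows $\Span\sigma\cap\Lin=0$ and, with Lemma~\ref{lem:equations}(2), the last statement. For $w$ as in (2), the cone $C_w$ contains $\sigma+\Lin$ and has the same span. By (3), every facet of $\sigma+\Lin$ lies in the boundary of $C_w$.
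\end{proof}

\section{Constructing cones by linkage}

In this section we give weight to only a few Pl\"ucker coordinates. This yields a non-simplicial cone whenever $k,n-k\ge4$, and it also decides $\G_{3,7}$ in characteristic two.

\begin{lemma}\label{lem:module}
Let $h_1,\dots,h_r,y_1,\dots,y_s$ be distinct Pl\"ucker coordinates such that the $h_i$ form a regular sequence in $R$. Suppose that $R/(h)$ is a direct sum of graded cyclic $\kk[y]$-modules whose annihilators are generated by subsets of the $y_j$. Then
\begin{equation}\label{eq:sigma}
\sigma=\{w\mid 0\le w(y_j)\le w(h_i)\text{ for all }i,j,\text{ and all other coordinates are }0\}
\end{equation}
is contained in a Gr\"obner cone.
\end{lemma}
\begin{proof}
Lift the generators of the summands to homogeneous $g\in R$. The products $h^\alpha y^\beta g$ with $y^\beta g\notin(h)$ form a basis of $R$. For $w\in\sigma$, let $F'_a\subseteq F^w_a$ be spanned by those with $w(h^\alpha y^\beta)\ge a$. By Lemma~\ref{lem:inside} it suffices to show $h^\alpha y^\beta f\in F'_a$ for all homogeneous $f\in R$, where $a=w(h^\alpha y^\beta)$.

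We use induction on the degree of this product. Expanding $f$ in the basis, we may assume $f=g$. If $h^\alpha y^\beta g$ is not a basis element, then $y_jg=\sum h_ir_i$ for some $y_j$ dividing $y^\beta$. By induction $h^\alpha(y^\beta/y_j)r_i\in F'_{a-w(y_j)}$, and multiplication by $h_i$ maps this space into $F'_a$.
\end{proof}

To count dimensions we use the following known fact.

\begin{lemma}[\cite{Lucas,BL}]\label{lem:binary}
Let $M$ be a binary matroid of rank $k$ on $[n]$. The points of $\Gr(k,n)$ at which all nonbases of $M$ vanish form finitely many torus orbits, at most one for each matroid. Apart from $M$, all matroids that occur are disconnected.
\end{lemma}

Indeed, a proper rank-preserving weak image of a binary matroid is binary and disconnected \cite{Lucas}, and binary matroids are projectively unique \cite{BL}. Recall that an orbit whose matroid has $c$ components has dimension $n-c$.

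\begin{proposition}\label{prop:linkage}
Let $k,n-k\ge4$, let $E\subseteq[n]\setminus[8]$ have $k-4$ elements, and put
\begin{gather*}
h_1=[E7135],\quad h_2=[E7146],\quad h_3=[E7236],\quad h_4=[E7245],\\
y_1=[E7812],\quad y_2=[E3456].
\end{gather*}
In every characteristic, \eqref{eq:sigma} is a cone of $\G_{k,n}$. It has dimension six and ten facets.
\end{proposition}
\begin{proof}
Let $Z_1\subseteq\Gr(k,n)$ be the locus where the columns $E7$ are dependent, and $Z_2$ the locus where the columns $E\cup[7]$ do not span. These are Schubert varieties of codimension $4$, and $Z_1\cap Z_2$ is the Schubert variety of the hook $(4,1,1,1)$, of codimension $7$. The prime ideal $P_j$ of $Z_j$ contains $y_j$ and all $h_i$. Duality, followed by the transpositions $(1\,2)$ and $(7\,8)$, gives the same situation for $(n-k,n)$ with $(Z_1,y_1)$ and $(Z_2,y_2)$ exchanged. So statements about one of these pairs also hold for the other.

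Outside $Z_1\cup Z_2$, the first eight columns modulo the span of the columns $E$ can be brought into the form
\[ \begin{pmatrix} z&1&z_8\\ M&0&m\end{pmatrix}, \]
where $M$ is a $3\times6$ matrix of rank three with columns $M_1,\dots,M_6$. This fibres the complement of $Z_1\cup Z_2$ over $\Gr(3,6)$. The $h_i$ are the minors $135,146,236,245$ of $M$. The coordinate $y_1$ is a linear form in $m$, nonzero unless $\rk M_{12}\le1$. The coordinate $y_2$ is a linear form in $z$, nonzero unless $\rk M_{3456}\le2$.

\emph{Step 1: $V(h)$ has codimension $4$, and $V(h,y)\setminus(Z_1\cup Z_2)$ has codimension at least $6$.}
The four triples are the nonbases of the graphic matroid of $K_4$. By Lemma~\ref{lem:binary} they define a locus of codimension $4$ in $\Gr(3,6)$, and imposing either rank condition raises the codimension to at least $5$. If both hold, the matroid is the direct sum of a rank one matroid on $12$ and a rank two matroid on $3456$. It has a loop, for if $1$ and $2$ are not loops then $35,36,45,46$ are all dependent. So it has at least three components, and the codimension is at least $6$. Adding the equations $y_1=y_2=0$ on the fibres proves the claim.

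\emph{Step 2: the $h_i$ generate $P_1$ at the generic points of $Z_1\cap V(y_2)$.}
This set has one component on which $E$ is generically independent and, if $E\ne\emptyset$, a second one on which $E$ is dependent. At a general point of either, $E7\setminus e$ is independent for some $e\in E7$. Work in the four-dimensional quotient by its span. There $P_1$ is generated by the coordinates of $v_e$, and the $h_i$ are the equations of the planes $135,146,236,245$ evaluated at $v_e$. The vectors $v_1,\dots,v_6$ are general, except that $v_3,\dots,v_6$ are coplanar on the first component. For
\[ v_1=e_4,\quad v_2=(\alpha,\beta,\gamma,1),\quad v_3=e_1,\quad v_4=e_2,\quad v_5=e_3,\quad v_6=(1,1,1,0), \]
the four equations are $x_2$, $x_1-x_3$, $x_2-x_3-(\beta-\gamma)x_4$ and $x_1-\alpha x_4$. They are independent if $\alpha+\beta\ne\gamma$, as required. Note also that in general none of the planes contains both $v_1$ and $v_2$.

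\emph{Step 3: $\sigma$ lies in a Gr\"obner cone.}
The ring $R$ is Gorenstein and the $R/P_j$ are Cohen--Macaulay \cite{Hochster,BV}. By Step 1 the $h_i$ form a regular sequence, so $\bar R=R/(h)$ is Gorenstein. Let $Q_j\subseteq\bar R$ be the annihilator of $P_j$. By linkage \cite{PS}, both $Q_j$ and $\bar R/Q_j$ are maximal Cohen--Macaulay $\bar R$-modules. In particular $Q_j$ is torsion free over $R/P_j$, and $Q_1\cap Q_2=0$. Consider
\[ 0\to Q_1\oplus Q_2\to\bar R\to N\to0, \]
and let $\mathfrak p\subseteq\bar R$ be a prime in the support of $N$ containing $y_1,y_2$. Its height is at least $2$: otherwise Steps 1 and 2 give $(Q_j)_{\mathfrak p}=\bar R_{\mathfrak p}$ for some $j$. If $\mathfrak p$ fails to contain one of the $P_j$, then $N_{\mathfrak p}$ is maximal Cohen--Macaulay. If it contains both, then its height is at least $3$, and the depth of $N_{\mathfrak p}$ is at least the height minus one. In both cases the depth is at least $2$.

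Hence $y_1,y_2$ is a regular sequence on $N$. So $N$ is free over $\kk[y_1,y_2]$ and the sequence splits over this ring. The module $Q_1$ is killed by $y_1$ and free over $\kk[y_2]$, and symmetrically for $Q_2$. Lemma~\ref{lem:module} applies.

\emph{Step 4: $\sigma\subseteq\G_{k,n}$.}
Let $M$ realize the matroid of $K_4$, and choose $m,z,z_8$ general subject to $y_1=y_2=0$. Then $m$ lies on no line $\langle M_i,M_j\rangle$ except $\langle M_1,M_2\rangle$, and $z$ annihilates the linear dependency of no circuit of $M$ except $3456$. It follows that exactly our six minors of the $4\times8$ matrix vanish. Its matroid is sparse paving, and general extensions and coextensions of such a matroid create no new nonbases. So there is a point of $\Gr(k,n)$ at which exactly the six coordinates vanish. Perturbing $M_5$, $M_6$, $m$ and $z$ over $K$, in this order, we can prescribe arbitrary values of positive valuation for $(h_1,h_4)$, $(h_2,h_3)$, $y_1$ and $y_2$ by solving linear equations. The claim follows as $\G_{k,n}$ is closed.

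\emph{Step 5: the boundary.}
We apply Lemma~\ref{lem:criterion}. Condition (2) follows from Lemma~\ref{lem:equations}(2). For (3), it remains to consider a relative interior point $w$ of a facet $w(y_1)=w(h_i)$. Call this common value $a$. By Step 2 there is a homogeneous relation $qy_1=\sum_jr_jh_j$ with $q$ nonzero at a general point of the first component of $Z_1\cap V(y_2)$. Move this point by adding $tu$ to $v_7$, where $u$ spans the intersection of the three planes other than the $i$-th. Then $u\notin\langle v_1,v_2\rangle$. Along this curve $y_1$ and $h_i$ vanish to order exactly one, while $y_2$ and the other $h_j$ vanish identically. So $qy_1$ has order one, and all monomials of weight greater than $a$ have order at least two. Hence $\nu_w(qy_1)=a$. Lemma~\ref{lem:equations}(3), applied to the two sides of the relation, gives $w'(y_1)=w'(h_i)$ for all $w'\in\sigma\cap D_w$.
\end{proof}

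\begin{proposition}\label{prop:fano}
The fan $\G_{3,7}$ is simplicial in characteristic two.
\end{proposition}
\begin{proof}
By \cite[Sections 2 and 3]{HJJS}, the Dressian, which contains $\G_{3,7}$, is covered by two kinds of cones. The first are six-dimensional simplicial cones which are Gr\"obner cones in every characteristic. The second are the $30$ Fano cones, each spanned by the unit vectors of the seven lines of a Fano plane. The latter are cones of the Pl\"ucker fan structure, which the Gr\"obner structure refines by Lemma~\ref{lem:equations}(1). So it suffices to consider a maximal cone $\Gamma$ of $\G_{3,7}$ inside a Fano cone. It has dimension six.

Let $y$ be the coordinate of any one line and $h_1,\dots,h_6$ those of the others. By Lemma~\ref{lem:binary}, $V(h,y)$ consists of the six-dimensional orbit $O$ of the Fano plane and finitely many smaller orbits. The $h_i$ determine each point of the remaining line as a transversal intersection of two sides of a quadrangle. So near $O$, the scheme $V(h)$ is $O$ with its reduced structure, and $y\in(h)$ there. A component of $V(h)$ of dimension above six would meet $V(y)$ in dimension at least six and hence contain $O$, which is impossible. Thus the $h_i$ form a regular sequence, and at each associated prime of $R/(h)$ the element $y$ is locally zero or a unit. Therefore $(0:y)=(0:y^2)$ in $R/(h)$, and Lemma~\ref{lem:module} applies.

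Since $y\in(h)$ near $O$, the least of the seven coordinates of a point of $\Gamma$ is zero or attained twice. These conditions describe $7+21$ six-dimensional simplicial cones with distinct spans, so $\Gamma$ lies in one of them. That cone is contained in a Gr\"obner cone by Lemma~\ref{lem:module}, hence equals $\Gamma$.
\end{proof}

\section{Constructing cones from invariants}

In this section we compute the filtration $F^w$ from a filtration of the polynomial ring $S$. The idea is that an invariant of degree $m$ may involve more than $m$ degenerate sets of columns, whereas a product of $m$ minors can record only $m$ of them. The best choice is the $m$ heaviest, so the only walls that arise compare two weights. We then apply this in rank three and complete the classification.

\begin{definition}
A \emph{system} consists of nonempty \emph{special} subsets of $[n]$ of size at most $k$, divided into classes $1,\dots,d$, and a full-dimensional polyhedral cone $\Omega\subseteq\RR^d_{\ge0}$, such that:
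\begin{enumerate}
\item every $k$-set containing a special set contains a greatest one under inclusion,
\item $c_i\le c_j$ on $\Omega$ whenever a set of class $i$ is contained in one of class $j$,
\item if $c\in\Omega$ and $\theta\ge0$, then $c^\theta:=(\max(c_j-\theta,0))_j\in\Omega$.
\end{enumerate}
The class of a $k$-set is that of its greatest special subset, and a $k$-set without special subsets is \emph{ordinary}. For $c\in\RR^d$ we call $c_j$ the weight of class $j$. We put $w(c)_B:=c_j$ if $B$ has class $j$, and $w(c)_B:=0$ if $B$ is ordinary.

A \emph{type} is a vector $\tau\in\NN^d$. We write $\tau\preceq\rho$ if $c\cdot\tau\le c\cdot\rho$ for all $c\in\Omega$. Let $\Top_m(\tau,c)$ be the sum of the $m$ largest entries of the list containing each $c_j$ exactly $\tau_j$ times, padded with zeros.
\end{definition}

Since $\Top_m(\tau,c)=\min_{\theta\ge0}(m\theta+c^\theta\cdot\tau)$, this number is monotone in $\tau$ with respect to $\preceq$ for every $c\in\Omega$.

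For a special set $T$, let $v_T\in(V^*)^{\otimes(k-|T|)}$ be the alternating form obtained by inserting the columns $T$ into the determinant. Let $J_j\subseteq S$ be the ideal generated by the coordinates of the $v_T$ of class $j$, and put $J^\tau:=\prod_jJ_j^{\tau_j}$.

\begin{definition}
A \emph{typed basis} is a homogeneous basis of $S$ with a type assigned to each element, such that the elements of type $\tau$ lie in $J^\tau$, and $J^\tau$ lies in the span of the elements of type $\succeq\tau$.

A \emph{contraction of type $\tau$} is a linear combination of invariants, each obtained by applying an $\SL(V)$-invariant linear form to a tensor $v_{T_1}\otimes\dots\otimes v_{T_l}\otimes v_{i_1}\otimes\dots\otimes v_{i_e}$ with $\tau_j$ special factors of class $j$.
\end{definition}

Given a typed basis, put $N_\tau:=\sum_{\rho\succeq\tau}J^\rho\big/\sum_{\rho\succ\tau}J^\rho$ and $\gr S:=\bigoplus_\tau N_\tau$. The latter is a ring with an action of $\SL(V)$. Only finitely many types occur in each degree. So, by triangularity, any homogeneous lifts to $J^\tau$ of bases of the $N_\tau$ again form a typed basis.

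\begin{lemma}\label{lem:fft}
Let $f\in R_m$ be a contraction of a single tensor, and let $v_{T_1},\dots,v_{T_l}$ with $l\le m$ be some of its special factors. Then $f$ is a linear combination of products $[B_1]\cdots[B_m]$ with $T_i\subseteq B_i$ for $i\le l$.
\end{lemma}
\begin{proof}
The other special factors are equivariant multilinear functions of their columns, so we may assume there are none. The tensor then has $k(m-l)$ more vector slots than covector slots. In every characteristic, the invariant forms are spanned by products of pairings, determinants of vectors and determinants of covectors \cite{DP}. A determinant of vectors times one of covectors is a determinant of pairings. Hence we only need products in which every covector slot is paired with a vector.
\end{proof}

\begin{proposition}\label{prop:top}
Suppose that there is a typed basis, and that every invariant in $N_\tau$ is the image of a contraction of type $\tau$. The second assumption always holds in characteristic zero. Then for $c\in\Omega$ and $0\ne f\in R_m$,
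\[ \nu_{w(c)}(f)=\min\{\Top_m(\tau,c)\mid\tau\text{ occurs in the expansion of $f$ in the typed basis}\}. \]
For each ordering of the classes, the vectors $w(c)$ with $c\in\Omega$ weakly increasing in that order lie in one Gr\"obner cone.
\end{proposition}
\begin{proof}
The ideal $J^\tau$ is spanned by arbitrary linear forms applied to tensors of type $\tau$. In characteristic zero, the Reynolds operator therefore gives the second assumption.

Choose homogeneous contractions which lift bases of the spaces $N_\tau^{\SL(V)}$, and extend them to a typed basis. The minimal types in an expansion do not depend on the typed basis, so we may use this one. If $\tau$ is a minimal type in the expansion of an invariant, then its component in $N_\tau$ is invariant. Subtracting a lift and repeating shows that the chosen contractions form a basis of $R$.

Let $F'_a\subseteq R_m$ be spanned by those with $\Top_m(\tau,c)\ge a$. Lemma~\ref{lem:fft}, applied to the heaviest special factors, gives $F'_a\subseteq F_a^{w(c)}$. Conversely, a product of $m$ minors of weight at least $a$ lies in some $J^\tau$ with $\Top_m(\tau,c)\ge a$, and hence in $F'_a$ by monotonicity. This proves the formula. Once the order of the weights is fixed, $\Top_m(\tau,c)$ is linear in $c$, and Lemma~\ref{lem:inside} applies.
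\end{proof}

The walls are detected by the invariant which, for $k=3$, expresses that three lines are concurrent. Assume $k=3$ or $\operatorname{char}\kk=0$. Let $T_0=\{a,b\}$, $T_1$ and $T_2$ be special with $|T_1|=|T_2|=k-1$, and put
\[ X:=v_{T_1}(v_a)\,v_{T_2}(v_b)-v_{T_1}(v_b)\,v_{T_2}(v_a). \]
Up to the factor $\pm(k-2)!$, this is the determinant applied to $v_{T_0}\otimes v_{T_1}\otimes v_{T_2}$. For $k$-sets $B,B'$ of classes $i,j$, the product $X[B][B']\in R_4$ is thus a contraction with five special factors. Let $\tau$ be its type.

\begin{lemma}\label{lem:compare}
Let $c\in\Omega$ give different weights to strictly nested special sets, and let $w=w(c)\in\G_{k,n}$. Suppose that $c_i=c_j$, that this number is at most the weights of $T_0,T_1,T_2$, and that $\nu_w(X[B][B'])=\Top_4(\tau,c)$. Then $c'_i=c'_j$ whenever $w(c')\in D_w$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:fft}, both $X[B]$ and $X[B']$ are combinations of products $[B_0][B_1][B_2]$ with $T_l\subseteq B_l$. Multiply the first expression by $[B']$ and the second by $[B]$. All terms have weight at least $\Top_4(\tau,c)$, with equality only if each $B_l$ has the class of $T_l$. Now apply Lemma~\ref{lem:equations}(3).
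\end{proof}

To see that all elements of $D_w$ have the form $w(c')$ modulo $\Lin$, we use a special case of Lemma~\ref{lem:equations}(1). Let $w'\in D_w$ vanish on the ordinary sets, let $|C|=k-2$, and let $a,j,j',g\notin C$ be distinct. Then
\begin{equation}\label{eq:exchange}
w_{Caj}=w_{Caj'}\ \text{ and }\ Cjg,\ Cj'g\text{ ordinary}\quad\Longrightarrow\quad w'_{Caj}=w'_{Caj'}.
\end{equation}

For the rest of the construction let $k=3$ and $n\ge8$. We take three double points, with one line joining the first to the second and another joining the first to the third. The five classes are
\[ \{12\},\quad\{34\},\quad\{56\},\quad\{137,147,237,247\},\quad\{158,168,258,268\}, \]
and $\Omega=\{c\ge0\mid c_4+c_5\le c_1,\ c_4\le c_2,\ c_5\le c_3\}$. This is a system. With vectors of variables $u_1,u_2,u_3$ and covectors of variables $L_1,L_2,L_3$, put
\[ \mathcal B:=\kk[u_1,u_2,u_3,v_7,\dots,v_n,L_1,L_2,L_3,y,z]\big/\big(L_i(u_i),\ \det(u_1,u_2,v_7),\ \det(u_1,u_3,v_8)\big). \]

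\begin{lemma}\label{lem:rankthree}
This system satisfies the assumptions of Proposition~\ref{prop:top} in every characteristic. The ring $\gr S$ embeds in $\mathcal B[\alpha_1,\dots,\alpha_6]$ by sending the column $v_a$ to $\alpha_au_i$ for $a$ in the $i$-th pair, the symbols of $v_{12},v_{34},v_{56}$ to $L_1,L_2,L_3$, and the symbols of the special minors $[ab7]$ and $[ab8]$ to $\alpha_a\alpha_by$ and $\alpha_a\alpha_bz$.
\end{lemma}
\begin{proof}
Let $\mathcal P=S[L_i,y_{ab},z_{ab}]$, graded by type. Map it to $S$ by sending the new variables to $v_{12},v_{34},v_{56}$ and the special minors $[ab7]$, $[ab8]$. Let $\bar{\mathcal P}$ be its quotient by the following elements:
\begin{enumerate}
\item the binomials which exchange the two labels of a pair between two variables: the $2\times2$ minors of each pair, the coordinates of $y_{1b}v_2-y_{2b}v_1$ and $y_{a3}v_4-y_{a4}v_3$, the element $y_{13}y_{24}-y_{23}y_{14}$, their analogues for $z$, and $y_{1b}z_{2b'}-y_{2b}z_{1b'}$;
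\item the eight special minors, and $L_i(v_a)$ for $a$ in the $i$-th pair.
\end{enumerate}
Each of these maps into some $J^\rho$ with $\rho$ strictly greater than its own type. This is either immediate or follows from the identities
\begin{align}
[1pq]v_2-[2pq]v_1&=\pm\big([12p]v_q-[12q]v_p\big),\notag\\
[1pq][2p'q']-[2pq][1p'q']&=\pm\big([12p][qp'q']-[12q][pp'q']\big)\label{eq:hexagon}
\end{align}
and their versions for the other pairs. In particular, $y_{13}y_{24}-y_{23}y_{14}$ maps into $J_1J_2$, and $y_{1b}z_{2b'}-y_{2b}z_{1b'}$ maps into $J_1$. Choose a monomial basis of $\bar{\mathcal P}$. By descending induction, $J^\tau$ lies in the span of the images of its elements of type $\succeq\tau$. So these images form a typed basis, and $\bar{\mathcal P}=\gr S$, provided $\bar{\mathcal P}$ and $S$ have the same Hilbert function. Here $L_i$ has degree two, and $y_{ab},z_{ab}$ have degree three.

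Grade $\mathcal B$ by $\NN^3$, with $u_i$, $y$ and $z$ of degrees $e_i$, $e_1+e_2$ and $e_1+e_3$, and the other variables of degree zero. The binomials (1) allow us to permute the labels in a monomial freely. The elements (2) are the labelled versions of the equations of $\mathcal B$. Hence the substitution in the statement identifies $\bar{\mathcal P}$ with
\[ \bigoplus_{\delta\in\NN^3}\mathcal B_\delta\otimes\kk[\alpha_1,\alpha_2]_{\delta_1}\otimes\kk[\alpha_3,\alpha_4]_{\delta_2}\otimes\kk[\alpha_5,\alpha_6]_{\delta_3}. \]
The five equations of $\mathcal B$ form a regular sequence, because a suitable lexicographic order gives them the pairwise coprime leading terms
\[ L_{1,1}u_{1,1},\quad L_{2,2}u_{2,2},\quad L_{3,2}u_{3,2},\quad v_{7,3}u_{2,1}u_{1,2},\quad v_{8,2}u_{3,1}u_{1,3}. \]
The last two equations have the same degrees as $y$ and $z$, so these cancel in the Hilbert series. For each pair we are left with $\bigoplus_{a,b}(\kk[u,L]/L(u))_{a,b}\otimes\kk^{a+1}$. By the Cauchy formula, this has the Hilbert function of the polynomial ring on two columns, as required.

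Finally, a polynomial ring on vectors and covectors has a good filtration, so its higher $\SL(V)$-cohomology vanishes \cite[II.4.13, II.4.21]{Jantzen}. Dividing by an invariant nonzerodivisor preserves this vanishing and is surjective on invariants. So the invariants of $\mathcal B$ are spanned by products of pairings, determinants, $y$ and $z$. Distributing labels over such a product gives the image of a contraction.
\end{proof}

\begin{proposition}\label{prop:quadrilateral}
For $n\ge8$ and in every characteristic,
\[ \sigma=\{w(u,s,s,r,r)\mid0\le r\le s\le u,\ 2r\le u\} \]
is a cone of $\G_{3,n}$. It has dimension three and the four rays $(r,s,u)=(0,0,1)$, $(0,1,1)$, $(1,2,2)$, $(1,1,2)$.
\end{proposition}
\begin{proof}
For $c$ in the interior of $\Omega$, the vector $w(c)$ is realized by
\[ v_{2i-1}=u_i,\quad v_{2i}=u_i+t^{c_i}u'_i\ \ (i\le3),\quad v_7=u_1+u_2+t^{c_4}u'_4,\quad v_8=u_1+u_3+t^{c_5}u'_5, \]
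where the $u_i$, the $u_i'$ and the remaining columns are general in $\kk^3$. So $\sigma\subseteq\G_{3,n}$. By Proposition~\ref{prop:top}, $\sigma$ lies in a Gr\"obner cone. The ordinary sets are the bases of a connected matroid, so their indicator vectors span $\RR^n$.

Let $w\in\sigma$ have $r>0$, and let $w'\in D_w$. By Lemma~\ref{lem:equations}(2) we may assume that $w'$ vanishes on the ordinary sets. Rule \eqref{eq:exchange} with $(C,g)=(7,5)$ and $(8,3)$ shows that $w'$ is constant on classes $4$ and $5$. The lines through a double point partition the other elements into parts. For $12$ the parts are $347$, $568$ and the singletons beyond $8$. Taking for $Ca$ the double point and for $g$ an element of a part that contains neither $j$ nor $j'$, we see that $w'$ is constant on its class if there are at least three parts. The only exception is class $1$ for $n=8$, where we learn that $w'_{12j}$ is constant on each of the two parts.

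Now consider, using \eqref{eq:hexagon},
\begin{align*}
f=[137][258]-[237][158]&=\pm\big([123][758]-[127][358]\big)\\
&=\pm\big([125][837]-[128][537]\big).
\end{align*}
This element lies in $J_1$. Its image in $N_{e_1}$ is, up to sign and a monomial in the $\alpha_a$, equal to $\det(L_1,u_2\wedge v_7,u_3\wedge v_8)$. This is nonzero at a general point with $u_1=L_2=L_3=0$. Hence $\nu_w(f)=u$. Lemma~\ref{lem:equations}(3) for the last two expressions removes the exception, so $w'=w(c')$ for some $c'$. If $2r=u$, the first two expressions give $c'_4+c'_5=c'_1$.

The invariant $X$ of the three pairs has image $\pm\det(L_1,L_2,L_3)$. Take the point of $\operatorname{Spec}\mathcal B$ given by the above configuration at $t=0$, by general $L_i$ with $L_i(u_i)=0$, and by $y=z=1$. The image of every product $X[B][B']$ in its $N_\tau$ is nonzero there, so its value under $\nu_w$ is $\Top_4(\tau,c)$. Lemma~\ref{lem:compare} gives $c'_2=c'_3$ and $c'_4=c'_5$. It also gives $c'_4=c'_2$ if $r=s$, and $c'_2=c'_1$ if $s=u$. All conditions of Lemma~\ref{lem:criterion} hold.
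\end{proof}

We can now answer the first question.

\begin{theorem}\label{thm:classification}
In every characteristic, $\G_{k,n}$ is simplicial if and only if $\min(k,n-k)\le2$ or $n\le7$.
\end{theorem}
\begin{proof}
By duality we may assume $k\le n-k$. The case $k=1$ is trivial. The fans $\G_{2,n}$ and $\G_{3,6}$ are simplicial over any field \cite[Theorems 3.4 and 3.6]{SS}, and $\G_{3,7}$ is simplicial by \cite[Theorem 2.1]{HJJS} and Proposition~\ref{prop:fano}. In all other cases, Proposition~\ref{prop:linkage} or \ref{prop:quadrilateral} provides a non-simplicial cone.
\end{proof}

\section{Realizing arbitrary cones}

In this section $\operatorname{char}\kk=0$. We show that every rational cone occurs, by combining the comparisons of Lemma~\ref{lem:compare} with blocks of columns that add two weights. The blocks are allowed to overlap, which makes the bound on $n$ independent of $k$.

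Every pointed rational polyhedral cone is linearly isomorphic to $\{z\ge0\mid Mz=0\}$ for an integer matrix $M$. The \emph{size} of this description is the number of variables plus the number of binary digits in the nonzero entries of $M$.

\begin{lemma}\label{lem:encoding}
A cone of dimension at least two with a description of size $s$ is linearly isomorphic to a cone
\[ \Sigma=\{x\in\RR^N\mid0\le x_1\le\dots\le x_N,\ \ x_i+x_j=x_l\text{ for }(i,j,l)\in\mathcal E\}, \]
where $|\mathcal E|=O(s)$, $i\le j$ in each triple, every variable occurs in an equation, and $x_1>0$ on $\Sigma\setminus\{0\}$.
\end{lemma}
\begin{proof}
Delete the variables that vanish on the cone, and write each equation with positive coefficients on both sides. Compute both sides by doubling and adding, with a new variable for each step, and identify the two results. In the same way, introduce the sum $u$ of all variables so far. The cone is now given by inequalities $0\le z_i\le u$ and equations $z_i+z_j=z_l$. Every variable occurs in an equation, and the numbers of variables and of equations are at most some $h=O(s)$.

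Choose a list $\zeta_1,\dots,\zeta_{5h}$ of variables such that the first $h$ entries include all variables and the $e$-th equation reads $\zeta_{h+e}+\zeta_{2h+e}=\zeta_{3h+2e}$. Put $N=10h+1$ and
\[ x_{2q-1}=qu,\qquad x_{2q}=qu+\zeta_q. \]
The inequalities become $0\le x_1\le\dots\le x_N$. The image is cut out by the following equations:
\begin{itemize}
\item $x_1+x_{2q-1}=x_{2q+1}$ for all $q\le5h$,
\item $x_1+x_{2q-1}=x_{2q}$ for one $q$ with $\zeta_q=u$,
\item $x_{2q}+x_{2(q'-q)-1}=x_{2q'}$ for consecutive occurrences $q<q'$ of a variable,
\item $x_{2(h+e)}+x_{2(2h+e)}=x_{2(3h+2e)}$ for each equation $e$.\qedhere
\end{itemize}
\end{proof}

Let $k\ge3$ and $n\ge k+5r$. For $1\le i\le r$, consider the \emph{block} $A_i=\{5i-4,\dots,5i-5+k\}$, and let $A_i'$ be $A_i$ without its last element. Each block contributes three classes:
\begin{enumerate}
\item the $(k-1)$-subsets of $A_i$ other than $A_i'$, with weight $c_{i1}$,
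\item the set $A_i'$, with weight $c_{i2}$,
\item the set $A_i$, with weight $c_{i3}$.
\end{enumerate}
The pair $T_0=\{n-1,n\}$ forms one more class, with weight $c_0$. Let $\Omega$ be given by
\[ c_0\ge0,\qquad0\le c_{i1}\le c_{i2},\qquad c_{i1}+c_{i2}\le c_{i3}. \]
Distinct blocks share at most $\max(k-5,0)$ elements. So no $k$-set contains special sets from two blocks, or from a block and $T_0$, and we have a system. At least three elements are \emph{free}, meaning that they lie in no special set. A $k$-set which has two free elements and does not contain $T_0$ is ordinary. In particular, the indicator vectors of the ordinary sets span $\RR^n$.

\begin{lemma}\label{lem:blocks}
This system has a typed basis.
\end{lemma}
\begin{proof}
The powers of the ideal of $T_0$ give a typed basis for the last two columns. Typed bases on disjoint sets of columns can be multiplied. So we only need to treat the union of the blocks.

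\emph{One block.} Let $Y$ be a generic $k\times k$ matrix and $Y'$ its first $k-1$ columns. By the Cauchy formula and the branching rule, $\kk[Y]$ is multiplicity free under $H=\GL(V)\times\GL_{k-1}$. Its highest weight vectors are the monomials in the minors $f_1,\dots,f_{k-1},g_1,\dots,g_k$. Here $f_j$ and $g_j$ use the first $j$ rows, and the columns $1,\dots,j$ and $1,\dots,j-1,k$ respectively. Assign to each irreducible summand the exponent vector $\tau$ of $(g_{k-1},f_{k-1},g_k)$ in its highest weight vector. The summand lies in $J^\tau$, since this ideal is $H$-stable.

The orders of vanishing along $\{\rk Y\le k-2\}$, $\{\rk Y'\le k-2\}$ and $\{\det Y=0\}$ are $H$-invariant valuations. On $(g_{k-1},f_{k-1},g_k)$ they take the values $(1,1,2)$, $(0,1,1)$ and $(0,0,1)$, which are the rays of the corresponding factor of $\Omega$. They are zero on the other $f_j,g_j$. So every summand of $J^\tau$ has type $\succeq\tau$, and we obtain a typed basis.

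The highest weight vectors of $G=\gr\kk[Y]$ span the same polynomial ring. A finitely generated $H$-algebra is a domain with rational singularities if its algebra of highest weight vectors is \cite{Popov}. Hence $G$ is Cohen--Macaulay, of dimension $k^2$.

The ring $G$ is generated by the entries of $Y$, the symbols $L_1,\dots,L_k$ of the rows of the adjugate of $Y$, and the symbol of $\det Y$. The products of $Y$ with its adjugate are divisible by $\det Y$, and so are the $2\times2$ minors of the adjugate. Therefore the points of $\operatorname{Spec}G$ satisfy
\[ \rk Y\le k-2,\qquad L_a(v_b)=0,\qquad L_a\wedge L_b=0,\qquad\textstyle\sum_{a<k}v_a\otimes L_a=0. \]
Put $e=\dim\ker Y\ge2$ and $e'=\dim\ker Y'$. Then $L_a=\alpha_a\phi$ with $\phi Y=0$ and $(\alpha_1,\dots,\alpha_{k-1})\in\ker Y'$. Counting also $\alpha_k$ and the symbol of $\det Y$, and subtracting one for scaling, the fibre over $Y$ has dimension at most $e+e'+1$.

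\emph{Overlapping blocks.} Let $\tilde S$ be the polynomial ring on $r$ disjoint copies of the blocks. It has a typed basis, and $\gr\tilde S=G^{\otimes r}$ is Cohen--Macaulay of dimension $rk^2$. Let $b=|A_1\cup\dots\cup A_r|$, and let $\Lambda$ be a list of $rk^2-kb$ linear forms identifying the copies of each column. We claim that $\Lambda$ is a regular sequence on $G^{\otimes r}$. It suffices to show that the quotient has dimension at most $kb$. By the bound on the fibres, this follows if the $k\times b$ matrices whose blocks have given invariants $(e_i,e_i')$, with $e_i\geq2$, form a set of codimension at least $\sum_i(e_i+e_i'+1)$.

Take a term order for which the leading term of every minor is its main diagonal, and consider the ideal of the minors that vanish on this set. At any zero of its initial ideal, at least $e_i$ entries on the main diagonal of block $i$ vanish. Likewise at least $e_i'$ entries on its subdiagonal vanish, and at least $e_i-1\ge1$ on its superdiagonal. These diagonals are disjoint for distinct blocks, which proves the claim.

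Now lift a basis of $G^{\otimes r}/(\Lambda)$, homogeneous in degree and type, to the ideals $J^\tau$ of $\tilde S$. The products of these lifts with the monomials in $\Lambda$ form a typed basis of $\tilde S$. So the lifts themselves give a typed basis of $\tilde S/(\Lambda)$.
\end{proof}

The realization below uses the tropical Stiefel map \cite{FR}.

\begin{lemma}\label{lem:realization}
Let $c\in\Omega$ be positive with $c_{i3}=c_{i1}+c_{i2}$ for all $i$. There is a matrix over the valuation ring of $K$ whose maximal minors have valuations $w(c)$, and at which every element of $J^\tau$ has valuation at least $c\cdot\tau$. For $T_1,T_2$ in distinct blocks, the valuation of $X$ at this matrix is the sum of the weights of $T_0,T_1,T_2$.
\end{lemma}
\begin{proof}
Take an $(n-2-k)\times(n-2)$ matrix whose entries are powers of $t$ with general coefficients in $\kk$. For each block, use one row with exponent $0$ on $A_i$ and $c_{i1}$ elsewhere, and one row with exponent $0$ on $A_i'$ and $c_{i2}$ elsewhere. All other exponents are $0$. For a $k$-set $B\subseteq[n-2]$, the valuation of the complementary minor is the least cost of a matching between the rows and the columns outside $B$.

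If $B$ has the first, second or third class of block $i$, then respectively one of its rows, its second row, or both rows incur their cost. So the cost is at least $w(c)_B$. For equality, set aside respectively the first row, the second row, or both, and set aside nothing if $B$ is ordinary. We must match the remaining rows of the blocks at cost zero. Hall's condition holds within each block. This suffices for $k\le5$, when the blocks are disjoint. For $k\ge6$, rows from $j\ge2$ blocks have exponent zero in at least $k-1+5(j-1)$ columns, of which at least $5j-6\ge2j$ lie outside $B$.

The kernel of this matrix provides the columns $v_1,\dots,v_{n-2}$. Normalize them so that an ordinary set is the identity matrix. Then the entries and the coordinates of the $v_T$ are, up to sign, maximal minors or zero, and have the required valuations. Finally put $v_{n-1}=u$ and $v_n=u+t^{c_0}u'$ with $u,u'\in\kk^k$ general. By adding free elements, every $(k-2)$-subset and every nonspecial $(k-1)$-subset of $[n-2]$ extends to an ordinary subset of $[n-2]$. So the new minors also have the valuations given by $w(c)$.

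We have $X=t^{c_0}(v_{T_1}\wedge v_{T_2})(u,u')$. Divide $v_{T_1}$ and $v_{T_2}$ by $t$ to the power of their weights and reduce modulo the maximal ideal. Both reductions are nonzero. For $b\in T_2$ outside the block of $T_1$, the second vanishes on the reduction of $v_b$ and the first does not. So they are independent, which proves the last claim.
\end{proof}

\begin{theorem}\label{thm:universality}
Let $\operatorname{char}\kk=0$. There is an absolute constant $\gamma$ such that every pointed rational polyhedral cone with a description of size $s$ is linearly isomorphic to a cone of $\G_{k,n}$ whenever $3\le k\le n-3$ and $n\ge\gamma s$.
\end{theorem}
\begin{proof}
Cones of dimension at most one occur trivially, so we may take the cone to be $\Sigma$ from Lemma~\ref{lem:encoding}. Put $r=2|\mathcal E|+4$ and let $n\ge10r$. By duality we may assume $n\ge k+5r$. For $x\in\RR^N$ define weights $c(x)$ as follows. Each equation $(i,j,l)$ receives two blocks with weights $(x_i,x_j,x_l)$. The four remaining blocks, called \emph{spare}, have weights $(x_N,x_N,2x_N)$, and $c_0=x_N$.

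The cone $\sigma=w(c(\Sigma))$ is linearly isomorphic to $\Sigma$. It lies in $\G_{k,n}$ by Lemma~\ref{lem:realization}. The weights have a fixed order on $\Sigma$, so $\sigma$ lies in a Gr\"obner cone by Lemma~\ref{lem:blocks} and Proposition~\ref{prop:top}.

Let $0\ne x\in\Sigma$, $c=c(x)$, $w=w(c)$ and $w'\in D_w$. By Lemma~\ref{lem:criterion} it suffices to show that, modulo $\Lin$, we have $w'=w(c(x'))$ with $x'$ in the span of the smallest face of $\Sigma$ containing $x$. We may assume that $w'$ vanishes on the ordinary sets.

First let $T=Ca$ be a $(k-1)$-subset of $A_i$. Rule \eqref{eq:exchange} with $g$ free shows that $w'_{Tj}$ does not depend on $j\notin A_i$. Call it $w'(T)$. For $T\ne A_i'$ and distinct free $g,g'$, the products $[A_i][(A_i'\cap T)gg']$ and $[A_i'g][Tg']$ are terms of equal weight in a three-term relation. Hence $w'_{A_i}=w'(A_i')+w'(T)$.

Next let $T_0C'j$ and $T_0C'j'$ be $k$-sets. Apply \eqref{eq:exchange} with $C=C'\cup\{n-1\}$ and $a=n$, choosing $g$ free if possible. If this is impossible, then $C'$ contains a free element and any $g$ will do. So $w'$ is constant on the class of $T_0$. Altogether $w'=w(c')$ with $c'_{i3}=c'_{i1}+c'_{i2}$ for all $i$.

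Now consider two classes with the same weight, at most $x_N$, which do not belong to the same block. Choose $k$-sets $B,B'$ of these classes, and $T_1,T_2$ from two spare blocks to which neither class belongs. Let $\tau$ be the type of $f=X[B][B']$. At the matrix of Lemma~\ref{lem:realization}, $f$ has valuation exactly $c\cdot\tau$. Hence its expansion contains a type $\rho\succeq\tau$ with $c\cdot\rho=c\cdot\tau$. As $\Omega$ is a product, both relations hold separately for each block and for $T_0$. In each block, $\tau$ has at most one special factor. Since $c>0$ and $\Top_1$ is monotone, $\rho$ has the same number of factors there, of the same weight. The entries of $\rho$ and $\tau$ at $T_0$ agree as well. Thus $\Top_4(\rho,c)=\Top_4(\tau,c)$, and Proposition~\ref{prop:top} gives $\nu_w(f)=\Top_4(\tau,c)$. By Lemma~\ref{lem:compare}, the two classes have the same weight under $c'$.

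The same conclusion holds for two classes in one block, by passing through another block with the same weights. Therefore $c'=c(x')$, where $x'$ satisfies the equations $\mathcal E$ and every equality $x_i=x_{i+1}$ that holds at $x$. Since $x_1>0$, these equations define the span of the smallest face containing $x$.
\end{proof}

\begin{corollary}
There is an $\varepsilon>0$ such that, in characteristic zero, every $\G_{k,n}$ with $3\le k\le n-3$ has a maximal cone with at least $2^{\varepsilon n}$ rays.
\end{corollary}
\begin{proof}
The cone over the $d$-cube, given by $z_i+z_i'=z_0$ for $1\le i\le d$, has size $O(d)$ and $2^d$ rays. For large $n$, take a maximal cone containing it, with $d$ proportional to $n$. The finitely many remaining cases are covered by decreasing $\varepsilon$.
\end{proof}

\begin{remark}
All cones of $\G_{k,n}$ are pointed and rational, and they are simplicial if $\min(k,n-k)\le2$. So neither the class of cones nor the range of $k$ in Theorem~\ref{thm:universality} can be enlarged. Unlike Theorem~\ref{thm:classification}, its proof uses complete reducibility, and we make no claim about it in positive characteristic.
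\end{remark}

\end{document}
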